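\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\nb}{\bar n}
\newcommand{\bb}{\mathbf b}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}
\title{PREDICTION OF THE PURE ANNIHILATION DECAYS\\
$B^0\to D_s^{(*)-}K^{(*)+}$ BEYOND LEADING ORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decays $B^0\to D_s^{(*)-}K^{(*)+}$ proceed only through $W$ exchange.
Their short-distance kernel has been known only at tree level, and the
existing factorization theorem contains an uncalculated long-distance term. We
show that this term reduces to a pole prescription in the kernel. We then show
that, at leading power and up to corrections of order $1/N_c^2$, the kernel is
an analytic continuation of that of the pion form factor, to all orders in
$\alpha_s$. This determines the amplitude through next-to-next-to-leading order
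in terms of one soft function and the kaon distribution amplitude. Two
leading-power predictions do not depend on the soft function: the $K^*$ is
longitudinal, and $\Br(D_s^{(*)}K^*)/\Br(D_s^{(*)}K)=1.8\pm0.3$. In a valence
model we obtain the next-to-leading order amplitude in closed form. The
correction raises $\Br(B^0\to D_s^-K^+)$ from $1.2\times10^{-5}$ to
$2.3\times10^{-5}$, against the measured $(2.7\pm0.5)\times10^{-5}$.
\end{abstract}

\section{Introduction}

Factorization describes the colour-allowed decays $B\to D\pi$ systematically in
the heavy quark limit \cite{bbns}. Annihilation amplitudes are under much less
control, and they are often fitted to data \cite{fits}. They are best studied in
channels where no other topology contributes.

The decays $B^0\to D_s^{(*)-}K^{(*)+}$ are such channels. L\"u and collaborators
calculated them at leading order (LO) in the perturbative QCD approach (PQCD),
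finding $\Br(B^0\to D_s^-K^+)=(3.1\pm1.0)\times10^{-5}$ \cite{lu}. From the
agreement with experiment they inferred that soft rescattering is unimportant.
The later PQCD update \cite{llz} is also at LO. For charmless annihilation, a
subset of the next-to-leading order (NLO) diagrams is known \cite{lsww}.

The strongest model-independent result is the factorization theorem of Mantry,
Pirjol and Stewart \cite{mps,bms} in soft-collinear effective theory (SCET). It
predicts equal $D_s$ and $D_s^*$ rates, but leaves two things open. Its
short-distance kernel, the jet function, is given at tree level, and we know of
no later loop calculation. It also has a long-distance term, which was found to
be unsuppressed for kaons. That term prevents a relation between the $K$ and
$K^*$ modes, and it allows a transverse $K^*$ at leading power.

Here we remove the long-distance term and determine the jet function at leading
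colour. The physical picture is as follows. The weak current creates a fast
quark pair. One member exchanges flavour with the light cloud of the heavy meson
before the pair has had time to spread. This subprocess is deeply virtual meson
production \cite{cfs}, with the weak current in place of the photon and with its
virtuality integrated over.

We use two earlier ideas. Soft-collinear scattering was argued on kinematic
grounds not to contribute to heavy-to-light $B$ decay amplitudes in
Ref.~\cite{bhn}. We give an operator proof for the term kept in
Refs.~\cite{mps,bms}. Analytic continuation of the pion form factor kernel is an
established method for meson electroproduction and its timelike analogues
\cite{bm,isk,dvpp}. What is new is that the same kernel governs $W$ exchange. The
loop corrections to that kernel are taken from the literature.

\section{Framework}

\subsection{The amplitude at leading power}

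We work with the conjugate decay $\bar B^0\to D_s^{(*)+}M^-$, where $M=K,K^*$.
The effective Hamiltonian is
\begin{equation}
H=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\left[C_2(\bar cb)_{V-A}(\bar du)_{V-A}
+C_1(\bar c_ib_j)_{V-A}(\bar d_ju_i)_{V-A}\right],
\end{equation}
with $C_2\simeq1.07$ and $C_1\simeq-0.17$. Let $n,\nb=(1,0,0,\pm1)$. The light
meson has momentum $p=Pn/2$, with $P=(m_B^2-m_{D_s}^2)/m_B$. We treat $m_b$,
$m_c$ and $P$ as large compared with the hadronic scale $\Lambda$, and we write
$\bar x=1-x$.

Our starting point is the following result of Refs.~\cite{mps,bms}. At leading
power, $H$ matches onto a colour singlet ($i=0$) and a colour octet ($i=8$)
product of a heavy quark bilinear with the collinear bilinear
\begin{equation}
Q_z=\bar\chi^d_{z}\,\slashed{\nb}P_L\,\{1,T^a\}\,\chi^u_{\bar z}.
\end{equation}
Here $\chi$ is a quark field with its collinear Wilson line, and $z$ is the
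momentum fraction of the $d$ quark. The tree-level coefficients are
$C^{(0)}=C_2+C_1/N_c$ and $C^{(8)}=2C_1$. The amplitude is
$A_{\rm short}+A_{\rm long}$, with
\begin{align}
A_{\rm short}&\propto f_M\sum_i\int dz\,dx\,d\omega_1d\omega_2\;
C^{(i)}(z)\,J^{(i)}(z,x,\omega_1,\omega_2)\,S^{(i)}(\omega_1,\omega_2)\,\phi_M(x),
\label{short}\\
A_{\rm long}&\propto\sum_i\int dz\,dk\,d\ell\,d^2\bb\;
C^{(i)}(z)\,\bar J^{(i)}(\ell k)\,\Phi^{(i)}(k,\bb)\,\Psi_M^{(i)}(z,\ell,\bb).
\label{long}
\end{align}
A sum over the chirality of the heavy bilinear is understood. The jet functions
$J^{(i)}$ and $\bar J^{(i)}$ are perturbative at the scale $\sqrt{P\Lambda}$. The
functions $S^{(i)}$ and $\Phi^{(i)}$ are soft $B\to D_s^{(*)}$ matrix elements.
The twist-two distribution amplitude $\phi_M$ has unit norm, and $x$ is the
momentum fraction of the $s$ quark.

The variables $\omega_1$ and $\omega_2$ are the components $n\cdot k$ of the soft
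$d$ and $\bar s$, both counted as outgoing. The spectator $\bar d$ therefore has
$\omega_1<0$. We put
\begin{equation}
\Delta=\omega_1+\omega_2 ,
\end{equation}
so that the light weak current has virtuality $P\Delta$.

We rely on the power counting behind Eqs.~(\ref{short}) and (\ref{long}). As in
Ref.~\cite{mps}, we also assume that the convolutions converge. In position space
this means that the soft matrix elements fall off sufficiently fast at distances
beyond $1/\Lambda$.

\subsection{The long-distance term}

The term (\ref{long}) comes from a soft-collinear vertex that turns the collinear
$d$ quark into an $s$ quark at transverse distance $\bb$ from the weak vertex.
Its collinear factor is \cite{mps,bms}
\begin{equation}
\Psi_M(z,\ell,\bb)\propto\langle M|\,T\,Q_z(0)\,L_\ell(\bb)\,|0\rangle,\qquad
L_\ell=\bar\chi^s_\ell\,\slashed{\nb}P_{L,R}\,\{1,T^a\}\,\chi^d_\ell .
\end{equation}
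Both fields in $L_\ell$ carry the same large momentum $\ell$, because soft fields
cannot supply any. We claim that, for either colour structure and for every meson
and polarization,
\begin{equation}
\Psi_M(z,\ell,\bb)=0\qquad\text{for }\bb\neq0 .
\label{psi}
\end{equation}

First, $L_\ell$ commutes with the momentum component $\nb\cdot\hat P$. Hence
$L_\ell|0\rangle$ has $\nb\cdot\hat P=0$ and nonzero strangeness. Every collinear
state other than the vacuum has $\nb\cdot\hat P>0$, so
\begin{equation}
L_\ell|0\rangle=0 .
\label{vac}
\end{equation}
Second, the momentum projections are Fourier transforms along $\nb$, and the
Wilson lines also run along $\nb$. All fields in $Q_z(0)$ thus lie on the line
$\xi\nb$, and all fields in $L_\ell(\bb)$ lie on the line $\xi'\nb+\bb$. For
$\bb\ne0$ these lines are spacelike separated, and the operators commute. We may
put $L_\ell$ on the right, and Eq.~(\ref{psi}) follows from Eq.~(\ref{vac}).

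It remains to identify the contact term at $\bb=0$. For this we restore the
position $tn$ of the vertex along the flight direction, which the multipole
expansion in Eq.~(\ref{long}) sets to zero. For $t<0$ no point of $L_\ell$ is in
the future of $Q_z$, and for $t>0$ none is in its past. Equation~(\ref{vac}) then
gives
\begin{equation}
\langle M|\,T\,Q_z(0)L_\ell(tn+\bb)\,|0\rangle
=\theta(t)\,\langle M|\,[L_\ell(tn+\bb),Q_z(0)]\,|0\rangle .
\label{ret}
\end{equation}
The commutator requires $\bb^2\le4t(\xi'-\xi)$. The large momenta restrict
$\xi'-\xi$ to order $1/P$, and the soft matrix element restricts $t$ to order
$1/\Lambda$. Therefore $\bb^2\lesssim1/(P\Lambda)$, which is the short-distance
region described by $J^{(i)}$.

The variable conjugate to $t$ is $\Delta$. The factor $\theta(t)$ makes the
Fourier transform of Eq.~(\ref{ret}) analytic for $\mathrm{Im}\,\Delta>0$. The
contact term is thus the singular part of the jet function at $\Delta=0$, and it
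is included by setting $\Delta\to\Delta+i0$. At tree level it is the term
$-i\pi\delta(\Delta)$ in $1/(\Delta+i0)$.

With this prescription, Eq.~(\ref{short}) is the whole leading-power amplitude.
No expansion in $1/N_c$ has been used. In particular, rescattering such as
$D^+\pi^-\to D_s^+K^-$, summed over the collinear intermediate states, introduces
no further hadronic function at this power.

Equation~(\ref{short}) contains only one spin structure \cite{mps}, for the same
reason as in electroproduction \cite{cd}. Chirality is conserved along each light
quark line. The line through the weak current joins a collinear $u_L$ field to a
soft $\bar d_L$ field, and these change $J_z$ by $+1$. Since $Q_z$ has $J_z=0$,
the strange line must change $J_z$ by $-1$, so it is left-handed too. The meson is
then created by $\bar s\slashed{\nb}P_Lu$, which has helicity zero. Two
consequences hold to all orders in $\alpha_s$ and $1/N_c$: a transverse $K^*$ is
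power suppressed, and $K$ and longitudinal $K^*$ production have the same kernel.

\subsection{Colour counting}

We now count powers of $N_c$ at fixed $\alpha_sN_c$, for which
$C_2=1+O(N_c^{-2})$ and $C_1=O(N_c^{-1})$.

A hard gluon between the heavy and the light quark line turns a singlet into an
octet, at the cost $\alpha_s=O(N_c^{-1})$. Returning to the singlet costs the
same again. Hence $C^{(8)}=O(N_c^{-1})$. Up to $O(N_c^{-2})$, $C^{(0)}$ is the
matching coefficient of the heavy current alone and does not depend on $z$.

For the jet functions, leave the colour indices of $Q_z$ open. After projecting
on the colour singlet meson, the matching has the form
\begin{equation}
\bar\chi^d_j\chi^u_i\to X\,\delta_{ij}\,(\bar ds)+Y\,\bar d_js_i,\qquad
J^{(0)}=N_cX+Y,\qquad J^{(8)}=Y .
\end{equation}
The large momentum of the $d$ quark must be passed to the meson, so every diagram
has a gluon linking the $d$ line to the rest. Each gluon either exchanges two
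colour indices or gives a factor $-1/N_c$.

One exchange produces $X$ at order $\alpha_s$, apart from a common factor from
the meson projection. In $Y$ the indices are not exchanged. This needs either the
$1/N_c$ term, of order $\alpha_s/N_c$, or two exchanges with no new index loop, of
order $\alpha_s^2$. Planar dressings do not alter these orders. Hence
$J^{(8)}/J^{(0)}=O(N_c^{-2})$. At tree level the ratio is $-1/(2N_cC_F)=-1/8$.

Finally, the octet soft function can have two colour loops where the singlet has
one, so $S^{(8)}/S^{(0)}=O(N_c)$. Collecting the three factors,
\begin{equation}
\frac{C^{(8)}J^{(8)}S^{(8)}}{C^{(0)}J^{(0)}S^{(0)}}=O(N_c^{-2}).
\end{equation}
To this accuracy only the singlet operator survives, and its integral over $z$ is
a local current. We may therefore replace
\begin{equation}
H\to\sqrt2\,G_FV_{cb}V_{ud}^*\;(\bar c\slashed nP_Lb)\;j,\qquad
j=\bar d\slashed{\nb}P_Lu .
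\label{local}
\end{equation}
The heavy current stands for its expansion in heavy quark effective theory,
including its matching coefficients. It does not couple to collinear fields.

\subsection{The jet function to all orders}

By Eq.~(\ref{local}), the jet function is the coefficient in an expansion of $j$
alone, in massless QCD:
\begin{equation}
j(0)\to\int dx\,d\omega_1d\omega_2\;J(x,\omega_1,\omega_2)\,
O_c(x)\,O_s(\omega_1,\omega_2).
\label{ope}
\end{equation}
The collinear operator $O_c$ is the light-ray form of $\bar s\slashed{\nb}P_Lu$.
It is normalized so that $\langle M|O_c(x)|0\rangle=\frac12f_MP\,\phi_M(x)$, up to
a phase. The soft operator is defined by
\begin{equation}
\bar d(t_1n)\,[t_1n,t_2n]\,\slashed nP_L\,s(t_2n)
=\int d\omega_1d\omega_2\,e^{i(\omega_1t_1+\omega_2t_2)}\,O_s(\omega_1,\omega_2),
\end{equation}
where the bracket is a straight Wilson line. Both operators are renormalized in
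the $\overline{\rm MS}$ scheme. The soft function is
\begin{equation}
S(\omega_1,\omega_2)=\langle D_s^{(*)+}|\,(\bar c\slashed nP_Lb)(0)\,
O_s(\omega_1,\omega_2)\,|\bar B^0\rangle .
\end{equation}

Let $T$ be the flavour non-singlet kernel of the pseudoscalar form factor
\cite{lb},
\begin{equation}
F(Q^2)=\frac{2\pi C_Ff^2}{N_cQ^2}\int_0^1\!dx\,dy\;\phi(x)\,T(x,y,Q^2)\,\phi(y),
\qquad
T=\frac{\alpha_s}{xy}\left[1+\frac{\alpha_s}{4\pi}R+\dots\right].
\label{ff}
\end{equation}
Here $F(0)=1$ and $f_\pi=131$ MeV. The current acts on one valence line, and
$x,y$ are the momentum fractions of the other line. Our main result is
\begin{equation}
J(x,\omega_1,\omega_2)=-\frac{4\pi C_F}{N_c}\,\frac{1}{P\Delta^2}\;
T\!\left(x,\frac{\omega_2}{\Delta},-P\Delta\right),\qquad
\omega_i\to\omega_i+i0,
\label{main}
\end{equation}
to all orders in $\alpha_s$. We prove it first for negative $\omega_i$ and then
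continue.

\paragraph{Negative $\omega_1$ and $\omega_2$.}
The coefficient in Eq.~(\ref{ope}) does not depend on the external states. We may
take the matrix element between an incoming $s\bar d$ meson of momentum
$p'=P'\nb/2$ and an outgoing $s\bar u$ meson of momentum $p$, with equal decay
constants. Then
\begin{equation}
\omega_1=-\bar yP',\qquad\omega_2=-yP',\qquad Q^2=PP'=-P\Delta .
\end{equation}
Only the vector half of $j$ contributes, and it acts on the antiquark. The left
side of Eq.~(\ref{ope}) is therefore $-\frac12\nb\cdot(p+p')F=-\frac12PF$. The
right side is
\begin{equation}
\frac{fP}{2}\,\frac{fP'}{2}\int dx\,dy\;\phi(x)\,J(x,-\bar yP',-yP')\,\phi(y).
\end{equation}
The same equality holds for free quark pairs with arbitrary $x$ and $y$. That is
precisely the matching calculation which defines $T$, with the same subtractions.
Comparison with Eq.~(\ref{ff}) gives $J=-4\pi C_FT/(N_cP'Q^2)$. Since
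$P'Q^2=P\Delta^2$, this is Eq.~(\ref{main}).

\paragraph{Continuation.}
Take any diagram for $J$, at any loop order. Its four external partons are
massless, with outgoing momenta $xp$, $\bar xp$, $\omega_1\nb/2$ and
$\omega_2\nb/2$. In the Feynman parameter representation the numerator is a
polynomial in $\omega_i$, and the denominator is a power of
\begin{equation}
\mathcal F=-\sum_\tau\alpha_\tau\,q_\tau^2-i0 .
\end{equation}
The sum runs over the cuts of the diagram into two trees, and $\alpha_\tau\ge0$ is
a product of Feynman parameters. We take $q_\tau$ to be the total external
momentum of the tree that does not contain the current. Then
\begin{equation}
q_\tau^2=P\,a\,a',\qquad a\in\{0,x,\bar x,1\},\qquad
a'\in\{0,\omega_1,\omega_2,\omega_1+\omega_2\}.
\end{equation}
It follows that
\begin{equation}
\mathcal F=-P(A_1\omega_1+A_2\omega_2)-i0,\qquad A_1,A_2\ge0 .
\end{equation}

Each dimensionally regularized diagram is thus analytic in the domain where no
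nonzero combination $A_1\omega_1+A_2\omega_2$ lies on $[0,\infty)$. This domain is
open and connected. It contains the negative quadrant and the region
$\mathrm{Im}\,\omega_{1,2}>0$. The Feynman prescription is the boundary value from
the latter region.

The subtractions preserve this analyticity. The counterterms of $O_c$ act only on
$x$. Those of $O_s$ move the two quark fields along the segment between them
\cite{bb}, which replaces $\omega_1,\omega_2$ by non-negative combinations with
the same sum. The renormalized $J$ is therefore fixed by its values in the
negative quadrant. This proves Eq.~(\ref{main}), and the prescription for
$\Delta$ agrees with the one found from Eq.~(\ref{ret}).

\paragraph{Tree-level check.}
In the tree diagram the $d$ quark has virtuality $xP\Delta$ and the gluon has
virtuality $xP\omega_2$. The diagram equals
\begin{equation}
-\frac{8\pi\alpha_s}{xP\omega_2\Delta}\,
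(\bar d\gamma_\perp^\mu T^aP_Lu)(\bar s\gamma^\perp_\mu T^as).
\end{equation}
The Fierz transformation to
$(\bar d\slashed nP_Ls)(\bar s\slashed{\nb}P_Lu)$ gives a factor $\frac12$, and
the colour projection gives $C_F/N_c$. The result is
$J=-4\pi\alpha_sC_F/(N_c\,xP\omega_2\Delta)$, as in Eq.~(\ref{main}).

\subsection{The decay amplitude}

Combining Eqs.~(\ref{local})--(\ref{main}), we obtain, up to an overall phase,
\begin{equation}
\boxed{\;A=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\,f_M\,\frac{4\pi C_F}{N_c}
\int_0^1\!dx\,\phi_M(x)\int d\omega_1d\omega_2\,
\frac{S(\omega_1,\omega_2)}{\Delta^2}\,
T\!\left(x,\frac{\omega_2}{\Delta},-P\Delta\right)\;}
\label{amp}
\end{equation}
The relative corrections are of order $1/N_c^2$ and $\Lambda/m_{b,c}$,
$\Lambda/P$.

The one-loop kernel is \cite{mnp,bm,isk,dk}
\begin{align}
R={}&\beta_0\left(\tfrac53-\ln xy-L\right)+(2C_F-C_A)\,r(x,y)\nonumber\\
&+C_F\left[(6+2\ln xy)L+\ln^2xy+6\ln xy-\frac{\ln x}{\bar x}
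-\frac{\ln y}{\bar y}-\frac{28}{3}\right],
\label{R}
\end{align}
with $L=\ln(Q^2/\mu^2)$ and $\beta_0=\frac{11}3N_c-\frac23n_f$. The function $r$
is given in those references. Its term is of relative order $1/N_c^2$, and we drop
it. As an indication of its size, for asymptotic distribution amplitudes, $L=0$
and $n_f=3$, the average of $R$ is $236/9$ without it and $237/9$ with it.

Define $L_g=\ln(-xP\omega_2/\mu^2-i0)$ and $L_\Delta=\ln(-P\Delta/\mu^2-i0)$.
Substituting $\ln xy=L_g-L_\Delta$ and $\bar y=\omega_1/\Delta$ gives the NLO jet
function
\begin{align}
J={}&-\frac{4\pi\alpha_sC_F}{N_c\,xP(\omega_2+i0)(\Delta+i0)}
\bigg\{1+\frac{\alpha_s\beta_0}{4\pi}\left(\frac53-L_g\right)\nonumber\\
&+\frac{\alpha_sC_F}{4\pi}\left[L_g^2-L_\Delta^2+6L_g
-\frac{\Delta}{\omega_1}(L_g-L_\Delta-\ln x)-\frac{\ln x}{\bar x}
-\frac{28}3\right]\bigg\}.
\label{nlo}
\end{align}
The apparent pole at $\omega_1=0$ cancels. The two-loop term of $T$ is known
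analytically \cite{two}. Inserting it in Eq.~(\ref{main}) gives the
next-to-next-to-leading order (NNLO) jet function.

The scale dependence of $J$ is also inherited from $T$. It is cancelled by the
running of $\alpha_s$ and by the non-singlet light-ray evolution of $O_c$ and
$O_s$, which is known to three loops \cite{three}. So $S$ evolves in
Eq.~(\ref{amp}) like a generalized parton distribution. Unlike the PQCD formula,
Eq.~(\ref{amp}) needs neither parton transverse momenta nor a Sudakov factor.

\section{Numerical evaluation}

\subsection{Predictions independent of the soft function}

The branching ratio is $\Br=\tau_Bp_c|A|^2/(8\pi m_B^2)$, where $p_c$ is the decay
momentum. Since $K$ and longitudinal $K^*$ production share one kernel,
\begin{equation}
\frac{\Br(B^0\to D_s^{(*)-}K^{*+})}{\Br(B^0\to D_s^{(*)-}K^+)}
=\frac{p_c^{K^*}}{p_c^K}\,\frac{f_{K^*}^2}{f_K^2}\,\kappa^2,\qquad
f_L(D_s^*K^*)=1 ,
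\label{ratio}
\end{equation}
where $f_L$ is the longitudinal fraction. If the two distribution amplitudes are
equal, then $\kappa=1$ to all orders in $\alpha_s$ and $1/N_c$. Otherwise the
tree-level kernel gives, for both colour structures,
\begin{equation}
\kappa=\frac{\int dx\,\phi_{K^*}(x)/x}{\int dx\,\phi_K(x)/x}
=\frac{1-a_1^{K^*}+a_2^{K^*}-\dots}{1-a_1^K+a_2^K-\dots}.
\end{equation}
Loop corrections to $\kappa$ are proportional to differences of the Gegenbauer
moments $a_n$.

We use $f_K=155.7$ MeV and $f_{K^*}=204(7)$ MeV \cite{bsz}. At 2 GeV we take
$a_1^K=0.053(3)$ and $a_2^K=0.09(2)$ \cite{rqcd}. Evolving the values of
Ref.~\cite{bsz} to that scale gives $a_1^{K^*}=0.05(3)$ and $a_2^{K^*}=0.12(7)$.
Neglecting higher moments, $\kappa=1.03(8)$. The phase space ratio is $0.97$, so
the ratio in Eq.~(\ref{ratio}) is $1.8\pm0.3$.

The measured kaon rates are \cite{pdg}
$\Br(D_sK)=(2.7\pm0.5)\times10^{-5}$ and
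$\Br(D_s^*K)=(2.19\pm0.30)\times10^{-5}$. They lead to the following predictions.
\begin{center}
\begin{tabular}{lcc}
\hline
 & Eq.~(\ref{ratio}) & Experiment \cite{pdg}\\
\hline
$10^5\,\Br(B^0\to D_s^-K^{*+})$ & $4.8\pm1.2$ & $3.5\pm1.0$\\
$10^5\,\Br(B^0\to D_s^{*-}K^{*+})$ & $3.9\pm0.8$ & $3.2^{+1.5}_{-1.3}$\\
\hline
\end{tabular}
\end{center}

The quoted errors do not include power corrections, which can be sizeable at the
physical charm mass. For example, the proof of Eq.~(\ref{psi}) also applies to
$\bar B^0\to D^{*0}\omega$, where about one third of the rate is transverse
\cite{babar}. That fraction must be a power correction. A measurement of
$f_L(D_s^*K^*)$ would test these corrections in pure annihilation.

\subsection{The absolute rate in a valence model}

An absolute rate requires a model for $S$. As in Ref.~\cite{lu}, we keep only the
valence states of the heavy mesons. A Fierz transformation then gives, up to a
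phase,
\begin{equation}
S=\frac{f_Bf_{D_s}m_B^2}{4N_c}\,\psi(-\omega_1;\lambda_1)\,\psi(\omega_2;\lambda_2),
\qquad \psi(k;\lambda)=\theta(k)\,\frac{k}{\lambda^2}\,e^{-k/\lambda}.
\end{equation}
We have used the exponential distribution amplitude of Ref.~\cite{gn}, with
$\lambda_1=\lambda_B$ and $\lambda_2=\lambda_{D_s}m_B/m_{D_s}$. In this model
$S^{(8)}=C_FS^{(0)}$. At tree level the octet term then cancels the $C_1/N_c$ in
$C^{(0)}$, so we multiply Eq.~(\ref{amp}) by $C_2$. The LO convolution is the
heavy-light analogue of the one in Ref.~\cite{lsww}.

For $\phi_K=6x\bar x$, the $x$ integral of $T$ is
$(3\alpha_s/y)[1+\alpha_st/(4\pi)]$, where \cite{dk}
\begin{equation}
t=\beta_0\left(\frac{19}6-\ln y-L\right)
+C_F\left[(3+2\ln y)L+\ln^2y+3\ln y-\frac{\ln y}{\bar y}-\frac{77}6\right].
\end{equation}
After rescaling $\omega_2$ by $\lambda_2$, the remaining integral is analytic for
$\mathrm{Im}\,\lambda_2>0$. We evaluate it at $\lambda_2=-u\lambda_1$ with $u>0$,
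and afterwards continue to $u=-\lambda_2/\lambda_1-i0$.

Put $\omega_1=-\bar y\sigma$ and $\omega_2=-y\sigma$. The $\sigma$ integral is
elementary. It yields the weight $\bar y/(\lambda_1D)^2$ and replaces $L$ by
$L_0-\ln D$, where
\begin{equation}
D=y+u\bar y,\qquad L_0=\ln\frac{e^{1-\gamma_E}P\,u\lambda_1}{\mu^2}.
\end{equation}
With $w[g]=(1-u)^2\int_0^1dy\,\bar y\,g/D^2$, the amplitude becomes
\begin{equation}
|A|=\frac{G_F}{\sqrt2}|V_{cb}V_{ud}|\,C_2\,f_Kf_Bf_{D_s}\,
\frac{3\pi\alpha_sC_F}{N_c^2}\,\frac{m_B^2}{\lambda_1^2(1-u)^2}
\left|w[1]+\frac{\alpha_s}{4\pi}w[t]\right| .
\label{model}
\end{equation}

The six integrals needed follow from $(1-u)\bar y=1-D$ and integration by parts.
In the table, $\eta=1-1/u$ and
$S_{1,2}(\eta)=\frac12\int_0^\eta dv\,\ln^2(1-v)/v$. The values are for
$\lambda_{D_s}=\lambda_B$, that is, $u=-2.682-i0$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
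\begin{tabular}{lll}
\hline
$g$ & $w[g]$ & value\\
\hline
$1$ & $1/u-1+\ln u$ & $-0.39-3.14i$\\
$\ln D$ & $(1+\ln u)/u-1+\frac12\ln^2u$ & $-6.19-1.93i$\\
$\ln y$ & $(\ln u)/u-\Li_2(\eta)$ & $-2.67+2.17i$\\
$(\ln y)/\bar y$ & $-\eta\ln u$ & $-1.35+4.31i$\\
$\ln^2y$ & $2\Li_3(\eta)-2\Li_2(\eta)/u$ & $\phantom{-}5.42-1.06i$\\
$\ln y\ln D$ &
$w[\ln y]\ln u-\left[\Li_2(\eta)-\ln u+\frac12\ln^2u\right]/u+S_{1,2}(\eta)$
& $\phantom{-}3.49+8.10i$\\
\hline
\end{tabular}
\end{center}

We choose $\lambda_B=0.45$ GeV at $\mu=1.5$ GeV, with $\alpha_s=0.35$ and $n_f=3$.
Then $L_0=1.31-i\pi$ and
\begin{equation}
\frac{w[t]}{w[1]}=\beta_0(3.27+2.20i)-C_F(13.67+4.62i)=11.2+13.6i .
\end{equation}
The NLO term thus multiplies the amplitude by $1.31+0.38i$. The other inputs are
$f_B=190$ MeV, $f_{D_s}=250$ MeV, $|V_{cb}V_{ud}|=0.040$, $\tau_B=1.517$ ps and
$p_c=2.24$ GeV. They give $|A_{\rm LO}|=4.1\times10^{-8}$ GeV and
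\begin{equation}
\Br(B^0\to D_s^-K^+)=
\begin{cases}
\left(1.2^{+1.0}_{-0.6}\right)\times10^{-5}&\text{LO},\\[3pt]
\left(2.3^{+1.2}_{-0.9}\right)\times10^{-5}&\text{NLO}.
\end{cases}
\end{equation}
The errors come from varying the renormalization scale between 1 and 3 GeV
($\alpha_s=0.47$ to $0.25$) at fixed factorization scale.

The NLO value agrees with the data, but it is a model estimate and is not more
precise than the number in Ref.~\cite{lu}. It scales roughly as
$(\lambda_B\lambda_{D_s})^{-2}$, so a 20\% shift in both parameters changes it by
about a factor of two. The valence truncation has no controlled error. The
estimate does show that the first radiative correction can nearly double the
rate. We have not evaluated the two-loop convolution in this model.

\section{Conclusion}

At leading power, the decays $B^0\to D_s^{(*)-}K^{(*)+}$ have no independent
long-distance soft-collinear term. Causality and the positivity of collinear
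momenta reduce it to a pole prescription. The $K^*$ is consequently longitudinal,
and its rate is fixed by the kaon rate, in agreement with present branching
ratios.

Up to $1/N_c^2$ corrections, the short-distance kernel is the continued pion form
factor kernel, Eq.~(\ref{main}). This takes the factorization formula from LO to
NNLO, with the NLO term given explicitly in Eq.~(\ref{nlo}). The remaining
unknowns are the soft function, the loop corrections at subleading colour, and
power corrections. The charged modes $B^+\to D_s^{(*)+}\bar K^0$ and
$B^+\to D_s^+\phi$ of Ref.~\cite{lu} involve $b\to u$ operators and are not
covered by this analysis.

\begin{thebibliography}{99}
\bibitem{bbns} M. Beneke, G. Buchalla, M. Neubert and C.T. Sachrajda, Nucl. Phys.
B591, 313 (2000); C.W. Bauer, D. Pirjol and I.W. Stewart, Phys. Rev. Lett. 87,
201806 (2001).
\bibitem{fits} S.-H. Zhou {\it et al.}, Phys. Rev. D92, 094016 (2015);
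B. Bhattacharya, R. Boumris and D. London, arXiv:2610.20611.
\bibitem{lu} C.-D. L\"u, {\it Prediction of pure annihilation type B decays},
Rencontres de Moriond (2003); C.-D. L\"u and K. Ukai, hep-ph/0210206;
Y. Li and C.-D. L\"u, hep-ph/0304288.
\bibitem{llz} R.-H. Li, C.-D. L\"u and H. Zou, Phys. Rev. D78, 014018 (2008).
\bibitem{lsww} C.-D. L\"u, Y.-L. Shen, C. Wang and Y.-M. Wang, arXiv:2202.08073.
\bibitem{mps} S. Mantry, D. Pirjol and I.W. Stewart, Phys. Rev. D68, 114009
(2003), hep-ph/0306254.
\bibitem{bms} A.E. Blechman, S. Mantry and I.W. Stewart, hep-ph/0410312,
Eqs.~(3), (17) and (18).
\bibitem{cfs} J.C. Collins, L. Frankfurt and M. Strikman, Phys. Rev. D56, 2982
(1997).
\bibitem{bhn} T. Becher, R.J. Hill and M. Neubert, hep-ph/0308122;
M. Beneke and T. Feldmann, hep-ph/0311335.
\bibitem{bm} A.V. Belitsky and D. M\"uller, Phys. Lett. B513, 349 (2001).
\bibitem{isk} D.Yu. Ivanov, L. Szymanowski and G. Krasnikov, JETP Lett. 80, 226
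(2004).
\bibitem{dvpp} D. M\"uller, B. Pire, L. Szymanowski and J. Wagner, Phys. Rev. D86,
031502 (2012); W. Chen {\it et al.}, arXiv:2604.28164;
Y. Jia {\it et al.}, arXiv:2607.15214.
\bibitem{cd} J.C. Collins and M. Diehl, Phys. Rev. D61, 114015 (2000).
\bibitem{lb} G.P. Lepage and S.J. Brodsky, Phys. Rev. D22, 2157 (1980);
A.V. Efremov and A.V. Radyushkin, Phys. Lett. B94, 245 (1980).
\bibitem{bb} I.I. Balitsky and V.M. Braun, Nucl. Phys. B311, 541 (1989).
\bibitem{mnp} B. Meli\'c, B. Ni\v zi\'c and K. Passek, Phys. Rev. D60, 074004
(1999).
\bibitem{dk} M. Diehl and W. Kugler, arXiv:0708.1121, Eqs.~(12) and (21).
\bibitem{two} L.-B. Chen, W. Chen, F. Feng and Y. Jia, Phys. Rev. Lett. 132,
201901 (2024), as corrected in arXiv:2312.17228;
Y. Ji {\it et al.}, arXiv:2411.03658.
\bibitem{three} V.M. Braun, A.N. Manashov, S. Moch and M. Strohmaier, JHEP 06, 037
(2017).
\bibitem{bsz} A. Bharucha, D.M. Straub and R. Zwicky, JHEP 08, 098 (2016).
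\bibitem{rqcd} G.S. Bali {\it et al.}, JHEP 08, 065 (2019).
\bibitem{pdg} Particle Data Group, S. Navas {\it et al.}, Phys. Rev. D110, 030001
(2024); BaBar Collaboration, B. Aubert {\it et al.}, arXiv:0803.4296.
\bibitem{babar} BaBar Collaboration, J.P. Lees {\it et al.}, Phys. Rev. D84,
112007 (2011).
\bibitem{gn} A.G. Grozin and M. Neubert, Phys. Rev. D55, 272 (1997).
\end{thebibliography}
\end{document}
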